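\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{repA}{Theorem \ref{thm:class}}
\newtheorem*{repB}{Theorem \ref{thm:moves}}

\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\A}{\alpha}
\newcommand{\pd}{\partial}

\begin{document}

\title{Stable classification of bridge trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify bridge trisections of knotted surfaces, in the four-sphere or in any trisected closed four-manifold, up to connected sum with the 2--bridge trisections of the unknotted sphere. The complete invariant is the isotopy class of the surface together with its colored 1--skeleton, from which bigons have been removed, and every value of this invariant occurs. We then determine which further stabilization moves are needed for uniqueness. In particular, any two bridge trisections of a surface have a common stabilization that uses only the two simplest kinds of move, and a finite list of local moves relates any two tri-plane diagrams of a surface.
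\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The uniqueness theorems for Heegaard splittings, for bridge splittings of links \cite{hayashi,zupan}, and for trisections of 4--manifolds \cite{GK} have two features in common. Stabilization is a connected sum with one of a few simple models, and it never has to be undone.

The uniqueness theorem for bridge trisections has neither feature. Meier and Zupan proved that two bridge trisections of a knotted surface in $S^4$ are related by stabilizations and destabilizations \cite[Theorem 1.6]{MZ17}, and Hughes, Kim, and Miller extended this to every trisected 4--manifold \cite{HKM}. The moves form an infinite family: in each of the three sectors there is an \emph{$n$--stabilization} for every $n\geq1$. Only the 1--stabilizations are sums with fixed models, namely the 2--bridge trisections of the unknotted sphere. Moreover, the proofs alternate between stabilizing and destabilizing, and \cite[Remark 7.3]{MZ17} suggests that this is unavoidable.

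In this paper we find the exact obstruction to a uniqueness theorem of the classical form. Throughout, $X$ is a closed, connected, oriented, smooth 4--manifold with a fixed trisection; the genus zero trisection of $S^4$ is the main example. Knotted surfaces are smooth and closed, and they may be disconnected or non-orientable.

\begin{definition}
A \emph{Tait graph} on a closed surface $\K$ is an embedded cubic graph $G$ whose complementary regions are disks, called \emph{patches}, labeled by $1,2,3$ so that all three labels appear at each vertex. An edge between an $i$--patch and a $j$--patch is an \emph{$ij$--edge}. A patch with two edges is a \emph{bigon}. Unless it belongs to a theta graph component, a bigon can be \emph{removed} by replacing it and its two outgoing edges with a single edge. The graph is \emph{reduced} if no bigon can be removed.
\end{definition}

The three tangles of a bridge trisection $\T$ of $\K$ form a Tait graph on $\K$, the \emph{skeleton} of $\T$. Removing bigons for as long as possible gives the \emph{reduced skeleton}, which is unique up to isotopy in $\K$. We call two bridge trisections \emph{1--stably equivalent} if they become equivalent after finitely many 1--stabilizations of each.

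\begin{theorem}\label{thm:class}
Bridge trisections of surfaces $\K$ and $\K'$ in $X$ are 1--stably equivalent if and only if an ambient isotopy of $X$ carries $\K$ to $\K'$ and one reduced skeleton to the other, preserving labels. Every reduced Tait graph on every knotted surface is, up to isotopy, the reduced skeleton of a bridge trisection.
\end{theorem}

Thus, for a fixed surface, the higher stabilizations are needed only to change a graph drawn on it. This turns uniqueness into a question in two dimensions, which we answer completely. Let $\Ss$ be a set of pairs $(i,n)$ with $i\in\{1,2,3\}$ and $n\geq2$. An \emph{$\Ss$--move} is a 1--stabilization in any sector, or an $n$--stabilization in sector $i$ with $(i,n)\in\Ss$.

\begin{theorem}\label{thm:moves}
Let $\K$ be a knotted surface in $X$.
\begin{enumerate}
\item Any two bridge trisections of $\K$ are related by $\Ss$--moves and their inverses if and only if $\Ss$ is nonempty.
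\item Any two bridge trisections of $\K$ become equivalent after $\Ss$--moves alone if and only if either $\Ss$ involves at least two sectors, or $\Ss$ is nonempty and every component of $\K$ is a sphere.
\end{enumerate}
\end{theorem}

The smallest choices of $\Ss$ sharpen Theorems 1.6 and 1.7 of \cite{MZ17}.

\begin{corollary}\label{cor:common}
Any two bridge trisections of a knotted surface in $X$ have a common stabilization, obtained from each by 1--stabilizations and by 2--stabilizations in two prescribed sectors.
\end{corollary}

\begin{corollary}\label{cor:triplane}
Any two tri-plane diagrams of a knotted surface in $S^4$ are related by interior Reidemeister moves, mutual braid transpositions, the three 1--stabilization moves, the 2--stabilization move in one prescribed sector, and their inverses.
\end{corollary}

\begin{remark}
Skeleta were studied by Meier, Thompson, and Zupan, who realized Tait-colored cubic graphs by bridge trisections of unknotted surfaces \cite{MTZ}. Gay and Meier proved a uniqueness theorem for 1--bridge trisections of 2--knots in which the ambient trisection is stabilized \cite{GM}. Courte, Moussard, Ren, and Zhou ask in all dimensions whether perturbations alone suffice to make two bridge positions agree \cite[Section 7]{CMRZ}. In dimension four, our results show that the answer is no if only connected sums are allowed, and yes once 2--stabilizations are added. On the level of graphs, stabilization is a dipole move \cite{FG}, and 2--stabilization is dual to the pentagon move on balanced triangulations \cite{IKN,MS}.
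\end{remark}

The proof of Theorem \ref{thm:class} starts from the correspondence between bridge trisections and banded links in \cite{MZ17,MZ18}. We remove some disks from $\K$ and embed what remains in a 3--manifold. Any Tait graph drawn on this surface gives a bridge trisection, once each hole has been enclosed in a bigon. The main point is that the graph can be moved across the holes without changing the 1--stable class. We may then choose the position of the graph separately for each move on banded links, so that the move has no effect.

\subsection*{Organization}

Section \ref{sec:prelims} recalls bridge trisections, stabilization, and the calculus of banded unlinks. In Section \ref{sec:diagrams} we replace bands by polygons and prove the main technical result, Proposition \ref{prop:band}. In Section \ref{sec:flat} we assign a 1--stable class to a Tait graph on a surface with holes. Theorem \ref{thm:class} is proved in Section \ref{sec:class}, and Theorem \ref{thm:moves} and its corollaries in Section \ref{sec:moves}.

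\section{Preliminary topics}\label{sec:prelims}

\subsection{Bridge trisections}

Write the trisection as $X=X_1\cup X_2\cup X_3$, with handlebodies $H_{ij}=X_i\cap X_j$ and central surface $\Sigma$. A surface is in \emph{bridge position} if it meets each $X_i$ in boundary-parallel disks and each $H_{ij}$ in a trivial tangle $\A_{ij}$. The resulting decomposition is a \emph{bridge trisection}, and the disks in $X_i$ are the $i$--patches of its skeleton. Two bridge trisections are \emph{equivalent} if the surfaces are isotopic through bridge positions. A bridge trisection \emph{of $\K$} is one whose surface is isotopic to $\K$. We use two standard facts.

\begin{itemize}
\item[(F1)] An unlink in $\pd X_i$ bounds boundary-parallel disks in $X_i$, and these are unique up to isotopy rel boundary \cite[Section 2]{MZ18}. So the three tangles determine the bridge trisection.
\item[(F2)] The two tangles in $\pd X_i$ have shadows whose union bounds pairwise disjoint disks in $\Sigma$. For the genus zero trisection this follows from \cite[Proposition 2.3]{MZ17}. In general it follows from Haken's lemma for bridge splittings \cite{BS} and the uniqueness of splittings of the unknot \cite{HS}.
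\end{itemize}

\subsection{Stabilization}

A \emph{chord} of a Tait graph is an arc across an $i$--patch joining an $ij$--edge to an $ik$--edge, where $\{i,j,k\}=\{1,2,3\}$. To \emph{split} along the chord, extend the $j$--patch and the $k$--patch at its ends along it until they meet in a new edge. This divides the $i$--patch in two. It is an \emph{$n$--splitting in sector $i$} if one of the two pieces has $2n$ edges. A 1--splitting inserts a bigon in a $jk$--edge.

The stabilization of \cite[Section 6]{MZ17} and \cite[Section 5]{MZ18} is performed along such a chord, drawn in one of the disks given by (F2). It is an isotopy of the surface that splits the skeleton along the chord, and it is an $n$--stabilization when the splitting is an $n$--splitting. By (F2), every splitting of the skeleton is induced by some stabilization.

A 1--stabilization in sector $i$ has the following local model at a point $p\in\K\cap\Sigma$. Add two points $p',p''$ next to $p$. In $\A_{jk}$, redirect the strand ending at $p$ to $p''$ and join $p$ to $p'$ by a small arc. To each of $\A_{ij}$ and $\A_{ki}$ add a small arc from $p'$ to $p''$.

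\begin{lemma}\label{lem:diamond}
The reduction of a Tait graph is unique up to isotopy, and 1--stable equivalence is an equivalence relation.
\end{lemma}

\begin{proof}
Two removable bigons are disjoint. Their removals commute, unless removing either one leaves a theta graph on a sphere, in which case the two results are isotopic. Uniqueness follows by induction on the number of vertices.

Two 1--stabilizations at different points commute. So do two in different sectors at the same point $p$, because the new pairs of points can be placed on opposite sides of $p$. Two in the same sector at the same point are equal. Hence any two sequences of 1--stabilizations of one bridge trisection can be continued to a common result, which gives transitivity.
\end{proof}

We write $[\T]$ for the 1--stable class of $\T$.

\subsection{Banded unlinks}\label{subsec:bands}

Let $Y=\pd X_1$ and $Y'=\pd X_3$. There is a framed link $\Lambda$ in a spine of $H_{12}$ on which surgery turns $H_{12}$ into $H_{23}$, and $X$ is the union of $X_1$, the trace of this surgery on $Y$, and $X_3$ \cite{GK,MZ18}. Let $\Lambda'\subset Y'$ be the dual link, and put
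\[ M=Y\setminus\Lambda=Y'\setminus\Lambda'. \]
The trace contains a product $M\times[-1,1]$. The trisection is recovered by adding $H_{31}\times[-1,0]$ to $X_1$ and $H_{31}\times[0,1]$ to $X_3$, the rest of the trace being $X_2$. This description is symmetric in sectors 1 and 3. For the genus zero trisection, $\Lambda$ is empty and $M=S^3$.

A \emph{banded unlink} is a link $L\subset M$ with disjoint bands such that $L$ is an unlink in $Y$ and resolving the bands gives an unlink in $Y'$. It determines a surface: place the bands in $M\times\{0\}$, extend the two links vertically, and cap them off using (F1). The \emph{band moves} are isotopy in $M$, the cup and cap moves, band slides, and the following three crossing changes:
\begin{itemize}
\item the core of one band passes through the cocore of another (a swim);
\item the cocore of a band passes through $\Lambda$ (a 2--handle swim);
\item the core of a band passes through $\Lambda'$ (a 2--handle slide).
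\end{itemize}
Apart from isotopy, each move alters the surface only within disjoint disks. Hence a sequence of moves identifies the initial and final surfaces, up to isotopy.

\begin{theorem}[\cite{swenton,KK} for $S^4$; \cite{HKM} in general]\label{thm:bands}
Every knotted surface is isotopic to the surface of a banded unlink. Given an isotopy between the surfaces of two banded unlinks, there is a sequence of band moves from one to the other that induces the same identification of the surfaces, up to isotopy.
\end{theorem}

The clause about the identification is not displayed in the statements of these papers, but it is what their proofs give; see \cite[Section 4]{HKM} and \cite[Proposition 2.6]{KK}. The given isotopy is perturbed, keeping its ends fixed, and the moves are read off from it. At each generic time the bands are neighborhoods of the descending arcs of the saddles, so they are subsets of the moving surface. These subsets vary by isotopy, except in the disks where a move takes place.

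\section{Polygonal diagrams}\label{sec:diagrams}

\subsection{The class of a diagram}

A \emph{polygon} on a link $L\subset M$ is an embedded disk $P\subset M$ meeting $L$ in finitely many arcs of $\pd P$, at least one, called its \emph{feet}. The other arcs of $\pd P$ are its \emph{sides}, and the endpoints of the feet are its \emph{corners}. A polygon with two feet is a band, and one with a single foot is a \emph{bigon}. Given a set $\Pp$ of disjoint polygons, the arcs of $L$ outside the feet are the \emph{free edges}. Let $L_\Pp$ be the link obtained by replacing the feet with the sides.

\begin{definition}
A \emph{diagram} is a pair $D=(L,\Pp)$ such that $L$ is an unlink in $Y$, $L_\Pp$ is an unlink in $Y'$, and each component of $L$ contains a foot.
\end{definition}

A banded unlink becomes a diagram after adding bigons. A diagram determines a surface $\K(D)$ just as a banded unlink does. The union $G(D)=L\cup\pd\Pp$ is a Tait graph on $\K(D)$. Its 2--patches are the polygons, and its $12$--, $23$--, and $31$--edges are the feet, sides, and free edges.

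Fix a sweepout $r\colon Y\to[0,1]$ by surfaces parallel to $\Sigma=r^{-1}(1/2)$, where $r^{-1}(0)$ is a spine of $H_{12}$ containing $\Lambda$ and $r^{-1}(1)$ is a spine of $H_{31}$. Words such as ``level'' and ``ascend'' refer to $r$. A diagram is \emph{generic} if it misses the spines, its polygons are small level disks, and its free edges ascend from their endpoints and have only nondegenerate critical points. It is \emph{standard} if, in addition, the polygons and the local minima of the free edges lie below $\Sigma$ and the local maxima lie above $\Sigma$.

The following lemma adapts \cite[Section 3]{MZ17}. Part (2) is the usual stable equivalence theorem for bridge splittings \cite{hayashi,zupan}.

\begin{lemma}\label{lem:class}\
\begin{enumerate}
\item If $D$ is standard, then $\K(D)$ is in bridge position. The resulting bridge trisection $\T(D)$ has skeleton $G(D)$, with one bigon inserted for each local minimum. Every bridge trisection is equivalent to $\T(D)$ for a standard $D$ with no local minima.
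\item Every diagram $D$ is isotopic in $M$ to a standard diagram $D'$, and the class $[D]:=[\T(D')]$ does not depend on $D'$.
\item Adding a bigon to $\Pp$ does not change $[D]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tangles are $L\cap H_{12}$, $L_\Pp\cap H_{23}$, and $L\cap H_{31}$. A level-preserving isotopy makes each polygon, together with the strands rising from it to $\Sigma$, vertical over a disk in $\Sigma$. It also places each remaining arc below $\Sigma$ under a disk of its own, all these disks being disjoint. So the tangles and the disks in $X_2$ are trivial. The disks in $X_1$ and $X_3$ are trivial by construction. Conversely, given a bridge trisection, apply (F2) to sector 2 and push the resulting disks slightly below $\Sigma$ to obtain the polygons.

(2) Any diagram can be made generic. For a generic diagram, choose an ascending vector field that is tangent to the free edges away from their critical points. Pull each local maximum up its flow line, past a level lying above all polygons and minima, and move that level vertically onto $\Sigma$. The result is standard. The vector fields form a convex set, and the flow line of a maximum runs into a polygon or another critical point only in codimension two. Hence the result is well defined up to isotopy through standard diagrams, and it varies continuously as long as the diagram stays generic.

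Now consider an isotopy between standard diagrams. We may assume that small balls around the polygons miss the spines and are not rotated. Indeed, a rotation of such a ball can be traded for an ascending braid in the strands just above it. Undoing this braid at the end is an isotopy within $H_{12}\setminus\Lambda$, which does not change the tangles.

After a perturbation, the diagram then fails to be generic in only three ways: a minimum crosses the lower spine, a maximum crosses the upper spine, or a pair of critical points is born or dies. The first two change the tangles by isotopies within the handlebodies. At a birth, pull the new maximum up alongside the strand on which it was born, and raise the new minimum to just below $\Sigma$. This is the local model of a 1--stabilization in sector 2.

(3) Place the bigon at a local minimum of a free edge. The tangles are unchanged.
\end{proof}

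\subsection{Splitting bands}

Let $D=(L,\Pp)$ be a link with polygons, not necessarily a diagram. Let $\delta\subset M$ be a band for $L$ whose \emph{near end} lies inside a foot of a polygon $P$ and whose \emph{far end} lies inside a free edge. Assume that $\delta$ extends $P$ smoothly across the near end and is otherwise disjoint from $\Pp$. Define $D^\delta$ by replacing $L$ with the resolved link $L_\delta$ and replacing $P$ with $P\cup\delta$. The far end of $\delta$ is a new side, and resolving all the polygons of $D^\delta$ gives $L_\Pp$ again. We call $\delta$ a \emph{splitting band} if $D^\delta$ is a diagram.

\begin{proposition}\label{prop:band}\
\begin{enumerate}
\item Suppose that splitting bands $\delta_0$ and $\delta_1$ are isotopic through bands for $L$ in $Y$, by an isotopy that is fixed near the near end and keeps the far end in its free edge. The isotopy may cross $\Lambda$ and the polygons. Then $[D^{\delta_0}]=[D^{\delta_1}]$.
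\item Suppose that the ends of a splitting band $\delta$ are joined by an arc of $L$ containing exactly one corner, and that this arc closes up along an edge of $\delta$ to a component $m$ of $L_\delta$. If $m$ bounds a disk in $Y$ whose interior misses $L_\delta\cup\delta$, then $D$ is a diagram and $[D^\delta]=[D]$.
\end{enumerate}
\end{proposition}

The same statements hold with the roles of sectors 1 and 3 exchanged.

\begin{proof}
\emph{Step 1: for a given polygon $P$, (1) implies (2).} The link $L$ is isotopic to $L_\delta\setminus m$, so $D$ is a diagram. Rotate the spanning disk about $m$ so that along the foot it lies opposite to $P$, pushing any twisting onto the free edge. Slide $\delta$ across this disk, holding the near end fixed, until it runs alongside the foot to a point just past the corner. By (1), the class is unchanged. Now $D^\delta$ is obtained from $D$ by adding a small circle, attached by a new foot to the side of $P$ next to the corner. Make $D$ standard and raise the free edge of the small circle just above $\Sigma$. The result is the local model of a 1--stabilization of $\T(D)$ in sector 1.

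\emph{Step 2: ascending crossings.} We turn to (1). Make the bands $\delta_t$ thin. Shrink each polygon within itself to a small half-disk at one foot, its \emph{root}, together with thin strips, its \emph{legs}, one running to each other foot. The root of $P$ is the foot containing the near end. By general position, the isotopy is an isotopy of diagrams except at finitely many times, when $\delta_t$ passes through $\Lambda$ or through a leg. We may assume that there is just one such crossing.

Call the crossing \emph{ascending} if, after isotopy in $M$, the half-disks are level, the legs and both bands $\delta_0,\delta_1$ ascend from their half-disks, and all of these lie in $H_{12}$ together with the crossing. In that case, turn the free edges upward at the corners and pull their maxima above $\Sigma$, leaving their minima below. Retracting the legs and the band, by an isotopy in $H_{12}\setminus\Lambda$, makes $D^{\delta_0}$ or $D^{\delta_1}$ standard. So the class of $D^{\delta_j}$ is represented by the tangles
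\[ L_{\delta_j}\cap H_{12},\qquad L_\Pp\cap H_{23},\qquad L\cap H_{31}. \]
The last two do not depend on $j$. The first changes by an isotopy in $H_{12}$, since neither $\Lambda$ nor the legs are part of the link $L_{\delta_j}$. Hence $[D^{\delta_0}]=[D^{\delta_1}]$ for an ascending crossing.

A crossing with $\Lambda$ is ascending: bring the root of $P$ close to $\Lambda$, and let $\delta_0$ and $\delta_1$ spiral outward halfway around $\Lambda$ in opposite directions. A crossing with a leg of another polygon is also ascending. At the singular moment the two polygons and the band have a tree as their core, and a tree can be isotoped into any desired position. Since a bigon has no legs, this proves (1) and (2) when $P$ is a bigon.

\emph{Step 3: crossings with a leg of $P$.} Let $\delta$ cross a leg $\lambda$ of $P$ at a point $x$. The segments of $\delta$ and $\lambda$ from the root to $x$ form a knot $\ell\subset M$. Suppose that $\ell$ is isotopic in $M$ to a knot that misses the spines and on which $r$ has exactly two critical points. Put the root at the minimum and $x$ at the maximum. The rest of $\delta$, the rest of $\lambda$, and the other legs have free ends, so they can be made short and ascending, dragging $L$ along. The crossing is then ascending.

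Every loop in $M$ is homotopic to a knot of this kind: push it off the spines, change its $r$--coordinate, and perturb. Hence $\ell$ can be brought to this form by finitely many crossing changes. Each is specified by an arc joining two points of $\ell$. We may slide the ends of this arc onto $\lambda$ and make it miss the rest of the diagram. We induct on the number of changes required, using the next step.

\emph{Step 4: changing a crossing of $\ell$.} Suppose that two segments of $\lambda$ between the root and $x$ cross in a small ball. Let $\lambda'$ be the one nearer the root, and view the ball so that $\lambda'$ passes underneath. Widen the part of $\lambda$ from the other segment to its final foot into a strip $U$, which ends along an arc of $L$. Choose $U$ so thin that a neighborhood of it misses $\delta_0$ and $\delta_1$.

Push $\lambda'$ up through $U$ on one side of $\lambda$, over $\lambda$, and down through $U$ on the other side. This changes the crossing. Let $y_1,y_2\subset U$ be small circles around the two places where $\lambda'$ now pierces $U$, and join $y_k$ to $L$ by a band $c_k\subset U$ parallel to $\lambda$. Add $y_1,y_2$ to the link and $c_1,c_2$ to the polygons.

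This modification changes the class of neither $D^{\delta_0}$ nor $D^{\delta_1}$. To see this, regard $c_k$ as the union of a bigon, lying along one of its sides, and a splitting band that cuts off $y_k$. The circle $y_k$ bounds a small disk missing the link and $c_k$. By the bigon case of (2) and Lemma \ref{lem:class}(3), we may therefore resolve $c_1$ and $c_2$ and discard them. This leaves two fingers of the link in $U$, each hooked by $\lambda'$. Retract the fingers along $U$, dragging $\lambda'$ with them. The part of $\lambda'$ above $U$ can now be slid off the end of $U$ and brought beneath it, which restores the original diagram.

The two modified diagrams are related by passing $\delta$ through $c_1$, $\lambda$, and $c_2$ in turn. The first and last crossings are covered by Step 2. The knot associated to the middle crossing is $\ell$ with the chosen crossing changed, so the induction applies. This proves (1), and Step 1 gives (2).
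\end{proof}

\section{Tait graphs on flat surfaces}\label{sec:flat}

\begin{definition}
A \emph{flat surface} is a compact surface $R\subset M$ whose boundary components are divided into two sets $\pd_1R$ and $\pd_3R$, forming unlinks in $Y$ and $Y'$ respectively. The closed surface $\K(R)$ is obtained from
\[ (\pd_1R\times[-1,0])\cup(R\times\{0\})\cup(\pd_3R\times[0,1]) \]
by capping off with boundary-parallel disks in $X_1$ and $X_3$. The components of $\K(R)\setminus R$ are the \emph{1--holes} and the \emph{3--holes}.
\end{definition}

A Tait graph $G$ on $\K(R)$ is \emph{adapted} if it lies in the interior of $R$ and every $i$--hole lies in an $i$--patch. Any Tait graph can be made adapted by an isotopy. An adapted graph is \emph{separated} if no patch contains more than one hole.

For a separated graph, let $D(R,G)$ consist of the boundary of the 1--patches, with the 2--patches as polygons. Each component of this link is either parallel in $R$ to a component of $\pd_1R$ or bounds a disk in $R$, and likewise for the 3--patches. So $D(R,G)$ is a diagram, and its graph is $G$. Pushing the interiors of the 1--patches and 3--patches off $M\times\{0\}$ and using (F1) gives an isotopy from $\K(R)$ to $\K(D(R,G))$ that fixes $G$.

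\begin{lemma}\label{lem:onesplit}
Let $G$ be separated, and let $G'$ be obtained by a 1--splitting along a chord in $R$. Then $[D(R,G')]=[D(R,G)]$, whichever side of the chord a hole lies on.
\end{lemma}

\begin{proof}
For sector 2 this is Lemma \ref{lem:class}(3). By symmetry it remains to treat sector 1. Here $D(R,G')=D(R,G)^\delta$, where $\delta\subset R$ is a neighborhood of the chord. Let $m$ be the boundary of the new bigon, and let $A$ be the other new patch. At most one of the two patches contains a hole.

If the bigon contains none, it is a spanning disk for $m$ as required in Proposition \ref{prop:band}(2). Otherwise $A$ is a disk in $R$, and we may shrink $A\cup\delta$ to a tiny disk attached to $m$. Since $L_\delta$ is an unlink, $m$ bounds a disk missing $L_\delta\setminus(m\cup\pd A)$. Near the tiny disk, rotate it about $m$ to miss $A\cup\delta$ as well. Proposition \ref{prop:band}(2) again applies.
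\end{proof}

Now let $G$ be adapted. A \emph{tether} for a hole is an arc in its patch from the hole to a $31$--edge. To \emph{enclose} the hole, first insert a small bigon labeled 2 in that edge, next to the end of the tether. Then split along the chord that starts on this bigon, follows the tether, circles the hole, and returns to the $31$--edge on the other side of the tether. Both steps are 1--splittings, and afterwards the hole lies alone in a bigon.

Choose disjoint tethers so that each patch has at most one untethered hole. Enclosing the tethered holes gives a separated graph $G^\sharp$. Define
\[ \Phi(R,G)=[D(R,G^\sharp)]. \]

\begin{lemma}\label{lem:tethers}
The class $\Phi(R,G)$ does not depend on the tethers.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:onesplit}, adding a tether for the one untethered hole of a patch does not change the class. So we may assume that every hole is tethered. We may also replace any one tether with another that misses the remaining tethers, by deleting it and then adding the new one.

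Any two full systems are related by such replacements. Make them transverse. If a tether $t'$ of the second system meets the first system, take the intersection point on $t'$ nearest the graph, lying on a tether $t$. Reroute $t$ from that point so that it runs beside $t'$ to the graph. This lowers the number of intersections. Once the systems are disjoint, exchange the tethers one at a time.
\end{proof}

\begin{proposition}\label{prop:holes}
The class $\Phi(R,G)$ depends only on $R$ and the isotopy class in $\K(R)$ of the reduction of $G$.
\end{proposition}

\begin{proof}
First consider an isotopy in $\K(R)$ between adapted graphs. Regard the holes as points, and think of the graph as fixed and the points as moving. The pure braid group of a surface is generated by loops that move a single point. So, up to homotopy, the motion is a succession of moves of one hole at a time, each beginning and ending in an adapted position. By symmetry, we may assume that a single 1--hole $w$ moves.

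Enclose all the 3--holes, obtaining a graph $G_1$. Each 2--patch or 3--patch of $G_1$ is a disk with at most one hole. Hence the path of $w$ can be homotoped, avoiding the other holes, into the union of the closed 1--patches and the $23$--edges of $G_1$. Moving $w$ within a 1--patch does not change $\Phi$.

It remains to move $w$ along a $23$--edge $e$, from a 1--patch $A$ to a 1--patch $A'$, possibly equal to $A$. Enclose all the other 1--holes; this does not affect $e$. The graph is now separated both when $w\in A$ and when $w\in A'$, and these two positions compute $\Phi$ before and after the move. Consider a third position, in which a bigon labeled 1 is inserted in $e$ and contains $w$. It arises from each of the first two by a 1--splitting, along a chord that cuts off $w$ and an endpoint of $e$. By Lemma \ref{lem:onesplit}, all three positions have the same class.

Finally, a bigon can be inserted in $G$ away from the holes and tethers. By Lemma \ref{lem:onesplit}, this does not change $\Phi$ either.
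\end{proof}

Thus $\Phi(R,G)$ is defined for every Tait graph $G$ on $\K(R)$, and we may put $G$ in any convenient adapted position when computing it.

\section{Stable classification}\label{sec:class}

We now vary $R$. An \emph{$(i,j)$--strip} of $R$ is a thin neighborhood of a properly embedded arc joining $\pd_iR$ to $\pd_jR$. Its \emph{core} is the transverse arc running down the middle of the strip.

\begin{lemma}\label{lem:flatmoves}
Each of the following moves takes $R$ to a flat surface $R'$ with $\Phi(R',G)=\Phi(R,G)$ for all $G$, where $\K(R)$ and $\K(R')$ are identified in the evident way.
\begin{enumerate}
\item Puncture $R$, creating a small 1--hole or 3--hole.
\item Give a $(1,3)$--strip a full twist about its core.
\item Pass a $(1,1)$--strip through $\Lambda$ or through a $(3,3)$--strip, or pass a $(3,3)$--strip through $\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
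Moves (2) and (3) change $\pd_1R$ by an isotopy in $Y$ and $\pd_3R$ by an isotopy in $Y'$, and (1) adds a split unknot. So $R'$ is a flat surface.

(1) Position $G$ so that it is adapted to $R'$, and enclose all the old holes. The same diagram then computes both classes.

(2) The arc defining the strip, together with the holes at its ends, has a disk neighborhood in $\K(R)$. So we may position $G$ to meet the strip only in its core, as part of a $31$--edge. Leave these two holes untethered and keep the other tethers off the strip. The twist does not change the diagram.

(3) By symmetry, suppose that a $(1,1)$--strip moves. By (1), we may puncture each strip involved and pass the resulting strips one at a time. So we may assume that each strip joins two distinct holes. Position $G$ so that the $(1,1)$--strip and its two holes lie in one 1--patch. Tether all but one of the holes of this patch, leaving one of these two untethered and keeping the tethers off the strip.

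The diagram now meets the strip only in a segment of the band $\delta$ along the chord that encloses the other of the two holes. It has the form $D^\delta$, where the link of $D$ misses the strip. If a $(3,3)$--strip is involved, arrange it in the same way. It then meets the diagram only in part of a polygon bounded by sides, and so it too misses the link of $D$. The move is therefore an isotopy of $\delta$ as in Proposition \ref{prop:band}(1).
\end{proof}

Say that $R$ \emph{carries} a diagram $D$ if $D=D(R,G)$ for a separated graph $G$ with a hole in every 1--patch and every 3--patch. In that case $\Phi(R,G)=[D]$. Every diagram is carried by a flat surface: enlarge the polygons slightly, and add a strip along each free edge, twisted so that it matches the 1--patch sides at its two ends. The only choices are full twists in these strips. So any two flat surfaces carrying $D$ differ by isotopy and move (2).

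\begin{proposition}\label{prop:invariance}
Let $R$ and $R'$ be flat surfaces that carry diagrams, and let an ambient isotopy of $X$ induce $\phi\colon\K(R)\to\K(R')$. Then $\Phi(R,G)=\Phi(R',\phi(G))$ for every Tait graph $G$.
\end{proposition}

\begin{proof}
Splitting the 2--patches into bands and bigons shows that $R$ and $R'$ carry banded unlinks. By Theorem \ref{thm:bands}, these are related by band moves that induce $\phi$ up to isotopy. It suffices to realize each band move by isotopies and the moves of Lemma \ref{lem:flatmoves}. Using move (2), we may choose the carrying surface freely before each band move.

For a cup or cap, draw the new circle and band in $R$ next to a free edge, and puncture the new patch. The punctured surface carries the new banded unlink.

For a band slide, choose $R$ to contain the thin strip along the free edge and the side over which the band slides. The new band lies in $R$, and each 1--patch and 3--patch still contains one hole. So the same surface carries both banded unlinks.

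In a carrying surface, the core of a band is the core of a $(3,3)$--strip, and its cocore is the core of a $(1,1)$--strip. So the three crossing changes of Subsection \ref{subsec:bands} are the three cases of move (3).

In each case the identification of the surfaces is the identity outside the disks in which the band move takes place. It therefore agrees, up to isotopy, with the identification induced by the band move.
\end{proof}

\begin{repA}
Bridge trisections of surfaces $\K$ and $\K'$ in $X$ are 1--stably equivalent if and only if an ambient isotopy of $X$ carries $\K$ to $\K'$ and one reduced skeleton to the other, preserving labels. Every reduced Tait graph on every knotted surface is, up to isotopy, the reduced skeleton of a bridge trisection.
\end{repA}

\begin{proof}
A 1--stabilization is an isotopy of the surface that inserts a bigon in the skeleton, so the condition is necessary.

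Conversely, suppose that $\T$ and $\T'$ satisfy it. By Lemma \ref{lem:class}(1), they come from diagrams whose graphs $G$ and $G'$ are their skeleta. Let $R$ and $R'$ carry these diagrams. The hypothesis gives an ambient isotopy inducing $\phi\colon\K(R)\to\K(R')$ such that $\phi(G)$ and $G'$ have the same reduction. By Propositions \ref{prop:invariance} and \ref{prop:holes},
\[ [\T]=\Phi(R,G)=\Phi(R',\phi(G))=\Phi(R',G')=[\T']. \]

For the last statement, isotope the surface to $\K(R)$, where $R$ carries a banded unlink, and make the given graph $G$ adapted. The graph $G^\sharp$ is obtained from $G$ by inserting bigons. By Lemma \ref{lem:class}(1), the class $\Phi(R,G)$ therefore has reduced skeleton $G$.
\end{proof}

\begin{remark}
Any two trisections of $X$ become isotopic after connected sums with genus one trisections of $S^4$ \cite{GK}, and these sums can be taken away from the surface. If they are allowed along with 1--stabilizations, Theorem \ref{thm:class} holds, up to ambient isotopy, for bridge trisections with different underlying trisections.
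\end{remark}

\section{Sufficient sets of stabilizations}\label{sec:moves}

\subsection{Common splittings of Tait graphs}

A Tait graph is determined up to isotopy by the following bipartite graph $B$, which is cellularly embedded in $\K$. It has a black vertex in each 1--patch, a white vertex in each 3--patch, and an edge crossing each $31$--edge. Its faces correspond to the 2--patches. Splittings translate as follows.
\begin{itemize}
\item A splitting in sector 2 adds an edge across a face. It is an $n$--splitting if it cuts off a face with $2n$ sides.
\item A 1--splitting in sector 1 or 3 adds a pendant black or white vertex.
\item An $n$--splitting in sector 3 starts from $n$ consecutive edges at a white vertex $w$. A new white vertex takes over the first $n-1$ of them and a parallel copy of the last.
\end{itemize}
If every face of $B$ is a quadrilateral, the diagonals between black corners form a cellular graph $\Delta$ with one white vertex in each face. We then write $B=B(\Delta)$.

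\begin{lemma}\label{lem:graphs}
Let $n_2,n_3\geq2$. Any two Tait graphs on $\K$ can be made to have isotopic reductions by 1--splittings, $n_2$--splittings in sector 2, and $n_3$--splittings in sector 3.
\end{lemma}

\begin{proof}
Suppose first that $n_2=n_3=2$. Cut quadrilaterals off the faces of $B$ with more than four sides, and add a pendant vertex in each face with two sides. The two graphs now have the form $B(\Delta_1)$ and $B(\Delta_2)$. The allowed splittings realize three operations on $\Delta$.

\emph{Adding a pendant edge.} Double the edge of $B$ at the chosen corner of $\Delta$, and add a pendant black vertex between the two copies.

\emph{Subdividing an edge.} In the corresponding quadrilateral of $B$, attach a pendant black vertex to one white corner and join it to the other.

\emph{Cutting a triangle off a face.} Let $u_0,u_1,u_2$ be consecutive corners of a face of $\Delta$ with white vertex $w$. Apply the 2--splitting in sector 3 to the edges $wu_1$ and $wu_2$, creating a vertex $w'$. The quadrilateral containing the edge $u_0u_1$ of $\Delta$ becomes a hexagon. Divide it into two quadrilaterals by the edge $w'u_0$. The effect on $\Delta$ is to add the diagonal $u_0u_2$.

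After an isotopy, there is a triangulation $\Delta^*$ of $\K$ whose 1--skeleton contains subdivisions of $\Delta_1$ and $\Delta_2$. Starting from either $\Delta_j$, subdivide its edges, and then reach all other vertices of $\Delta^*$ by adding pendant edges. The remaining edges of $\Delta^*$ are disjoint diagonals that divide the faces into triangles. Add them one at a time, always choosing an outermost one. Both graphs have now become $B(\Delta^*)$.

For general $n_2$ and $n_3$, define a \emph{padding} of $B$ by adding at most $n_2-2$ pendant white vertices in each face and replacing each edge with at most $n_3-1$ parallel copies. A padding has the same reduction as $B$. It suffices to imitate each splitting above on a padding, so that the result is again a padding. A 1--splitting is copied directly. Before cutting off a quadrilateral, add pendant vertices to it until it has $n_2-2$; the face cut off then has $2n_2$ sides. Before the splitting in sector 3, raise the multiplicity of $wu_1$ to $n_3-1$; the vertex $w'$ then has degree $n_3$.
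\end{proof}

\subsection{Uniqueness with prescribed moves}

\begin{repB}
Let $\K$ be a knotted surface in $X$.
\begin{enumerate}
\item Any two bridge trisections of $\K$ are related by $\Ss$--moves and their inverses if and only if $\Ss$ is nonempty.
\item Any two bridge trisections of $\K$ become equivalent after $\Ss$--moves alone if and only if either $\Ss$ involves at least two sectors, or $\Ss$ is nonempty and every component of $\K$ is a sphere.
\end{enumerate}
\end{repB}

\begin{proof}
For a simplicial triangulation $\Delta$ of $\K$, the Tait graph of $B(\Delta)$ is reduced, and it can be arbitrarily large. By Theorem \ref{thm:class}, $\K$ has infinitely many 1--stable classes of bridge trisections. So both properties fail if $\Ss$ is empty.

For the positive statements, fix an isotopy between the two surfaces, so that both skeleta lie on $\K$. Every splitting is induced by a stabilization. So if allowed splittings make the reductions of the skeleta isotopic, Theorem \ref{thm:class} finishes the job with 1--stabilizations. We may permute the sectors.

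\emph{Two sectors.} Lemma \ref{lem:graphs} gives the property in (2).

\emph{One sector, spheres.} Let $(2,n)\in\Ss$ and work on one sphere at a time. Isotope one bipartite graph into a face of the other, join the two by an edge, and add edges until every face has at most four sides. Call the result $B^*$. From either original graph, reach all vertices of $B^*$ by pendant edges. Then add the remaining edges, outermost first. Each cuts off a face of $B^*$, which is never cut again. We may pad this face with pendant vertices beforehand so that it has $2n$ sides. The two results have the same reduction as $B^*$.

\emph{One sector, other surfaces.} Suppose that $\Ss$ involves only sector 2 and that some component of $\K$ is not a sphere. An $\Ss$--move only adds edges and vertices to the bipartite graph. Let $\T$ be any bridge trisection of $\K$. Its bipartite graph contains an essential simple cycle, of length $k$ say. Choose a triangulation $\Delta$ so fine that every essential closed curve on $\K$ meets $B(\Delta)$ in more than $k$ points. By Theorem \ref{thm:class}, there is a bridge trisection $\T'$ of $\K$ whose bipartite graph contains $B(\Delta)$.

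If $\T$ and $\T'$ became equivalent after $\Ss$--moves, one embedded graph would contain both an essential $k$--cycle and a copy of $B(\Delta)$. Pushing the edges of the cycle into adjacent faces would give an essential curve meeting $B(\Delta)$ in at most $k$ points. This contradiction completes the proof of (2).

\emph{Allowing inverses.} Let $(2,n)\in\Ss$. By (2), it is enough to express 2--stabilizations in sectors 2 and 3 by $\Ss$--moves and their inverses. For sector 2, pad the quadrilateral with $n-2$ pendant vertices and cut it off by an $n$--stabilization. The result is 1--stably equivalent to the given 2--stabilization, by Theorem \ref{thm:class}.

For sector 3, let $B'$ arise from $B$ by the 2--splitting at edges $wu_1$ and $wu_2$, with new vertex $w'$. Let $B''$ be $B'$ with the edge $wu_1$ restored. Then $B''$ arises from $B'$ by cutting off the quadrilateral $wu_1w'u_2$. It also arises from $B$, by attaching $w'$ to $u_1$ as a pendant vertex and cutting off the same quadrilateral. These are 1--splittings and 2--splittings in sector 2. Realize them by stabilizations. By Theorem \ref{thm:class}, the two results are 1--stably equivalent, which proves (1).
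\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:common} and \ref{cor:triplane}]
The first corollary is Theorem \ref{thm:moves}(2) for $\Ss=\{(i,2),(j,2)\}$ with $i\neq j$. For the second, apply Theorem \ref{thm:moves}(1) with $\Ss=\{(i,2)\}$. Each $n$--stabilization is realized on suitable tri-plane diagrams by the $n$--stabilization move of \cite[Section 6.1]{MZ17}. Diagrams of equivalent bridge trisections are related by interior Reidemeister moves and mutual braid transpositions \cite[Lemma 7.4]{MZ17}.
\end{proof}

\end{document}
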